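\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bW}{\mathbb W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\U}{\mathrm U}
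\newcommand{\T}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A character-free proof of the Peter-Weyl theorem for current groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Khoroshkin and Makedonskyi showed that the dual space of functions on a current group $G[[t]]$
is filtered by tensor products of global Weyl modules. Their proof depends on the BGG reciprocity for
current algebras, and through it on Macdonald polynomials and on the freeness of global Weyl modules.
We give a self-contained proof, uniform in all types, based on the Serre relations and the
representation theory of $\msl_2$. The reciprocity and the freeness come out as corollaries.
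\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply-connected semisimple complex group with Lie algebra $\fg$. By the Peter-Weyl theorem,
the restricted dual of $\bC[G]$ is the direct sum of the matrix algebras $\End V_\la$, where $\la$ runs over
the set $P_+$ of dominant weights. For the current group $G(\cO)$, $\cO=\bC[[t]]$, the direct sum
becomes a filtration. The irreducible module $V_\la$ is replaced by the global Weyl module
$\bW_\la$ over $\fg[t]$, and its dual by the right global Weyl module $\bW^o_\la$. Both carry an action of the highest weight
algebra $\A_\la$. The purpose of this paper is to give an elementary proof of the following result, which is Theorem A of \cite{FKM}.

\begin{thma}{\rm (Theorem~\ref{main} below)}
The restricted dual of $\bC[G(\cO)]$ has a filtration by $\fg[t]$-$\fg[t]$ subbimodules with associated graded bimodule
\[
\bigoplus_{\la\in P_+}\bW_\la\T_{\A_\la}\bW_\la^o .
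\]
\end{thma}

It is easy to map this direct sum onto the associated graded bimodule; the difficulty is injectivity.
In \cite{FKM} injectivity comes from a comparison of characters, which uses two deep theorems.
The first is the freeness of $\bW_\la$ over $\A_\la$, obtained from crystal bases or from Demazure modules
\cite{BN,FL,N}. The second is the BGG reciprocity \cite{BCM,BBCKL,CI}, whose proof in general type identifies the
characters of Weyl modules with specialized Macdonald polynomials and then uses their scalar products.
In \cite{FKMO} the theorem is derived for a class of groups whose category of modules is
stratified. For $G(\cO)$ this hypothesis is again the BGG reciprocity. Khoroshkin
\cite{Kh} expected that the reciprocity can be proved without knowing the characters.

We use none of these results. Apart from the classical theory of $\fg$ and $G$ and basic homological algebra,
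our only input is the Serre presentation of the Lie algebra $\fa=\fn_-\oplus t\fg[t]$, the nilpotent radical of an Iwahori algebra.
Let $Q$ be the invariant quadratic form on the space of real affine weights. For any such weight $x$, not necessarily integral, let
$\Delta(x)$ be the largest $\fa$-module generated by a vector of weight $x$ whose remaining
weights $y$ satisfy $Q(y)<Q(x)$. We prove the following statement under a genericity condition on $x$ (Definition~\ref{general}).

\begin{thmb}{\rm (Theorem~\ref{vanishing} below)}
If $x$ is general, then $H_2(\fa,\Delta(x))$ has no weight $y$ with $Q(y)\le Q(x)$.
\end{thmb}

Since $x$ is real, it can be rescaled. Near the origin $\Delta(x)$ is one-dimensional, and Theorem B is a remark about the weights of
the Serre relations. As $x$ moves along a ray, the lattice points enter the region $Q(y)<Q(x)$ one at a time,
and each new point is handled by a single simple reflection. In any bounded range of degrees,
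the global and the local Weyl modules are the modules $\Delta(x)$ for $x$ of small negative and small
positive level, respectively. Theorem A then follows from a few long exact sequences.

Several ideas are borrowed. Ordering the weights of modules over a Borel subgroup by their length is due to
Polo and van der Kallen \cite{Po,vdK}. Extension groups of Iwahori modules of integral level are computed
one simple reflection at a time, by means of Demazure functors, in \cite{FKaM,CK}; see also \cite{Ka}.
Our Lemma~\ref{pairing} is an elementary substitute for the adjointness of these functors.
The wall-crossing in Proposition~\ref{walls} resembles the decomposition procedure for generalized Weyl modules \cite{FM}
and Littelmann's path model \cite{Li}. The passage from vanishing in homological degree two to a filtration is the usual
argument for highest weight categories \cite{CPS,Kh,FKMO}, and we give it in full. To our knowledge, the new ingredients are
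the modules $\Delta(x)$ for nonintegral $x$ and the induction along a ray.

Section~\ref{Notation} fixes the notation. Theorem B is proved in Section~\ref{Iwahori}.
In Section~\ref{PW} we deduce Theorem A, and then the freeness and the BGG reciprocity.

\section{Notation and background}\label{Notation}

\subsection{Notation}
We assume that $\fg$ is simple. For semisimple $\fg$, all the bimodules and filtrations in Theorem A are tensor products over the simple
factors, so nothing is lost.

Fix a triangular decomposition $\fg=\fn_-\oplus\fh\oplus\fn_+$ and put $\fb_+=\fh\oplus\fn_+$. We write
$\al_1,\dots,\al_r$ for the simple roots, $s_i$ for the simple reflections, $f_i\in\fn_-$ for the Chevalley generators and $\theta$ for
the highest root. The order on weights is the dominance order, and $\la^*$ is the highest weight of $V_\la^*$.
The Killing form gives a scalar product on $\fh^*_\bR$, rational on the roots, with norm $|\cdot|$.
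Let $\la\in P_+$. All weights of $V_\la$ have length at most $|\la|$, a dominant weight $\mu<\la$
satisfies $|\mu|<|\la|$, and $|\la+\al|>|\la|$ for every positive root $\al$.

\subsection{Weyl modules}
All our $\fg[t]$-modules are nonnegatively graded, with $\deg t=1$, and locally finite over $\fg$.
Let $P_\la=\U(\fg[t])\T_{\U(\fg)}V_\la$, and let $w_\la$ be the highest weight vector of $1\T V_\la$.
The global and the local Weyl modules (see \cite{CFK}) are
\[
\bW_\la=P_\la/\U(\fg[t])\,t\fn_+[t]\,w_\la,\qquad W_\la=P_\la/\U(\fg[t])\,t\fb_+[t]\,w_\la .
\]
By the PBW theorem all their weights are $\le\la$, and hence have length at most $|\la|$. The weight $\la$ subspace of $W_\la$ is $\bC w_\la$.
The weight $\la$ subspace of $\bW_\la$ is $\A_\la w_\la$, where $\A_\la$ is the quotient of $\U(t\fh[t])$ by the annihilator of $w_\la$.
The algebra $\A_\la$ acts on $\bW_\la$ by $(uw_\la)a=uaw_\la$, and $W_\la=\bW_\la\T_{\A_\la}\bC$.

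The right modules $V_\la^o$, $\bW^o_\la$, $W_\la^o$ are obtained from the left ones by the anti-involution of $\fg[t]$ which fixes $\fh[t]$ and
interchanges $\fn_+[t]$ and $\fn_-[t]$. In particular, $\bW^o_\la$ is generated by a vector $w^o_\la$ with
$w^o_\la\fn_-[t]=0$, and $\A_\la$ acts by $a(w^o_\la u)=w_\la^oau$. We put
\[
T_\la=\bW_\la\T_{\A_\la}\bW_\la^o .
\]

\subsection{Current groups}
The space $\bC[G(\cO)]$ is graded by the loop rotation. Its restricted dual $R=\bigoplus_{k\ge0}R_k$ is the direct sum of the duals of the
$\fg$-isotypic components, for the left action, of the graded pieces. We have $G(\cO)=G_1\rtimes G$, where $G_1$ is the kernel of the evaluation at $t=0$.
The group $G_1$ is pro-unipotent, and the graded dual of $\bC[G_1]$ is $\U(t\fg[t])$. The restricted dual of $\bC[G]$ is
$R_0=\bigoplus_\la\End V_\la$. Therefore the convolution product gives isomorphisms
\[
\U(t\fg[t])\T R_0\simeq R\simeq R_0\T\U(t\fg[t]).
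\]
Thus $R$ is a graded associative algebra (without unit), and the two actions of $\U(\fg[t])$ on it are given by convolution.

Let $p_\la\in\End V_\la$ be the $\fh$-equivariant projector onto the highest weight line. Then $Rp_\la\simeq P_\la$, and $R$ is a direct sum of such left modules.
The space $p_\la R$ consists of the highest weight vectors of weight $\la$ for the left action of $\fg$.
Hence the ideal $Rp_\la R$ is the left submodule generated by the $V_\la$-isotypic component of $R$.
The same statements hold with left and right interchanged.

\subsection{The Iwahori algebra}
Extend the scalar product to $E=\fh^*_\bR\oplus\bR\delta\oplus\bR\Lambda_0$ by declaring $\delta$ and $\Lambda_0$ to be isotropic and orthogonal to
$\fh^*_\bR$, with $(\delta,\Lambda_0)=1$. Put $Q(y)=(y,y)$. The Lie algebra
\[
\fa=\fn_-\oplus t\fg[t]
\]
is graded by $E$: an element of $\fh$-weight $\mu$ and degree $d$ has weight $\mu+d\delta$. It is the positive nilpotent subalgebra of the
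untwisted affine Kac-Moody algebra, with simple roots
\[
\be_0=\theta+\delta,\qquad \be_i=-\al_i\quad(1\le i\le r).
\]
It is presented by the generators $e_0,\dots,e_r$ of weights $\be_0,\dots,\be_r$ and the Serre relations
$(\mathrm{ad}\,e_i)^{1-a_{ij}}e_j=0$, $i\ne j$ (see \cite[Theorems 7.4 and 9.11]{Kac}).
Let $\Ga=\bigoplus\bZ\be_i$ and $\Ga_+=\bigoplus\bZ_{\ge0}\be_i$, and let $\hgt:\Ga\to\bZ$ be the sum of the coordinates.
On $\Ga$ the form $Q$ is nonnegative and vanishes exactly on $\bZ\delta$.

For an $E$-graded $\fa$-module $M$, we write $H_j(M)=H_j(\fa,M)$ for the homology of the complex $\Lambda^\bullet\fa\T M$. It is again graded by $E$.
We will use four elementary facts. In the first three, the weights of each module lie in a translate of $\Ga_+$.
\begin{itemize}
\item[(H1)] The space $H_j(M)_y$ depends only on the part of $M$ with weights in $y-\Ga_+$.
A weight of $M$ of minimal height is a weight of $H_0(M)=M/\fa M$.
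\item[(H2)] If $M$ is given by homogeneous generators and relations, then each weight of $H_1(M)$ is the weight of one of the relations.
\item[(H3)] If $H_j(M)_y=0$ whenever $-y$ is a weight of $M'$, then $H_j(M\T M')_0=0$.
\item[(H4)] The space $H_2(\fa,\bC)$ has no weights in $\bZ\delta$.
\end{itemize}
For (H3), filter $M'$ by height; the subquotients are trivial modules, and only finitely many of them affect the weight zero.
For (H4), Hopf's formula shows that $H_2(\fa,\bC)$ is spanned by the classes of the Serre relations.
The weight $\be_j+(1-a_{ij})\be_i$ of such a relation is a reflection of $\be_j-\be_i$, and so is not a multiple of $\delta$.

\section{A vanishing theorem for the Iwahori algebra}\label{Iwahori}

\subsection{The modules $\Delta(x)$}
All modules in this section are $E$-graded, have finite-dimensional weight spaces, and have their weights in a translate of $\Ga_+$.
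For $x\in E$ put
\[
B(x)=\{y\in x+\Ga:\ Q(y)<Q(x)\},\qquad \ov B(x)=\{y\in x+\Ga:\ Q(y)\le Q(x)\}.
\]
Let $\Delta(x)$ be the quotient of the free module $\U(\fa)v$, with $v$ of weight $x$, by the submodule generated by
all weight spaces with weights outside $B(x)\cup\{x\}$. By construction and by (H2),
\begin{equation}\label{basic}
\text{all weights of $\fa\Delta(x)$ lie in $B(x)$, and no weight of $H_1(\Delta(x))$ lies in $B(x)$.}
\end{equation}

\begin{dfn}\label{general}
A weight $x$ is \emph{general} if the set $\ov B(x)\setminus B(x)$ contains at most one point other than $x$.
\end{dfn}

If $x$ is general, then $(x,\delta)\ne0$, since otherwise this set contains $x+\bZ\delta$. Moreover, $-x$, the simple reflections of $x$, and
the second point of $\ov B(x)\setminus B(x)$ (if it exists) are general as well.

Call $x$ \emph{irrational} if the numbers $(x,\be_0),\dots,(x,\be_r)$ are linearly independent over $\bQ$. Such weights are dense in $E$, and
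their nonzero multiples are again irrational. An irrational weight is general.
Indeed, let $2(x,\ga)+Q(\ga)=0=2(x,\ga')+Q(\ga')$ with $\ga,\ga'\in\Ga\setminus\{0\}$. Then $Q(\ga)$ and $Q(\ga')$ are nonzero, and $x$ is orthogonal to
$\ga/Q(\ga)-\ga'/Q(\ga')\in\bQ\Ga$. So $\ga/Q(\ga)=\ga'/Q(\ga')$. Applying $Q$ gives $Q(\ga)=Q(\ga')$, and hence $\ga=\ga'$.

We will prove the following statement by induction on $h$:
\[
(\mathrm V_h)\qquad H_2(\Delta(x))_y=0\quad\text{for all general $x$ and all $y\in\ov B(x)$ with $\hgt(y-x)\le h$}.
\]
The statement $(\mathrm V_0)$ is obvious. We first need some $\msl_2$-theory.

\subsection{One simple root}\label{rankone}
Fix a simple root $\be=\be_i$ with generator $e=e_i$. Put $\br y=2(y,\be)/(\be,\be)$, and let $sy=y-\br y\be$ be the reflection.
We have $\fa=\bC e\oplus\fu$, where the ideal $\fu$ is the sum of the other root spaces. The subalgebra $\fs\simeq\msl_2$ of $\fg[t,t^{-1}]$
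attached to $\be$ normalizes $\fu$ and acts on it locally finitely, and $s$ permutes the weights of $\fu$. Let $\fp=\fs\ltimes\fu\supset\fa$.

Fix also a real number $0<c<1$. By a \emph{$\fp$-module} we mean a graded module over $\fp$ which is locally finite over $\fs$,
and on whose weight $y$ subspace the coroot of $\fs$ acts by the integer $\br y+c$.
If $\br y=-n-c$ with $n\in\bZ_{\ge0}$, let $S(y)$ be the irreducible $\fs$-module with weights $y,y+\be,\dots,y+n\be$, on which $\fu$ acts by zero.
As a graded $\fs$-module, any $\fp$-module is a direct sum of modules $S(y)$.
Since $Q(y+k\be)-Q(y)=k(k-n-c)Q(\be)$, we have
\begin{equation}\label{string}
Q(y+k\be)<Q(y)<Q(y+(n+1)\be)\qquad\text{for }1\le k\le n.
\end{equation}

\begin{lem}\label{parabolic}
Let $\br x=-m-c$ with $m\in\bZ_{\ge0}$. Then $\Delta(x)$ is a $\fp$-module and maps onto $S(x)$. Every $\fs$-summand $S(y)$ of the kernel of this map satisfies
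$y\in B(x)$ and $s(y-x)\in\Ga_+$.
\end{lem}

\begin{proof}
Consider the induced module $F=\U(\fp)\T_{\U(\fs)}S(x)=\U(\fu)\T S(x)$. As an $\fa$-module it is $\U(\fa)v/\U(\fa)e^{m+1}v$.
Since $\U(\fa)=\bC[e]\U(\fu)$, the space $F/eF$ is spanned by $\U(\fu)v$. Hence, for each summand $S(y)$ of $F$, the difference $y-x$ is a weight of
$\U(\fu)$, and so $s(y-x)\in\Ga_+$.

Let $M$ be the quotient of $F$ by the $\fp$-submodule generated by all summands $S(y)$ with $y\notin B(x)\cup\{x\}$.
Over $\fa$, this submodule is generated by the lowest weight vectors of those summands. By \eqref{string} the weight of $e^{m+1}v$ also lies outside $B(x)$.
So all the relations of $M$ hold in $\Delta(x)$. Conversely, by \eqref{string} all weights of $M$ lie in $B(x)\cup\{x\}$, so all the relations of $\Delta(x)$ hold in $M$.
Thus $\Delta(x)=M$.
\end{proof}

\begin{lem}\label{HS}
Let $M$ be a $\fp$-module and let $\br y+c\in\bZ$.
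\begin{enumerate}
\item If $\br y<0$, then $\dim H_j(M)_y$ is the multiplicity of $S(y)$ in $H_j(\fu,M)$.
\item If $\br y>0$ and $H_2(M)_y\ne0$, then $H_1(M)_z\neq0$ for some $z\in B(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Hochschild-Serre sequence for the ideal $\fu$ of codimension one reads
\[
0\to\bigl(H_j(\fu,M)/eH_j(\fu,M)\bigr)_y\to H_j(M)_y\to\bigl(H_{j-1}(\fu,M)^e\bigr)_{y-\be}\to0 .
\]
So a summand $S(z)$ of $H_j(\fu,M)$ with $\br z=-n-c$ contributes one dimension to $H_j(M)_z$ and one dimension to
$H_{j+1}(M)_{z+(n+1)\be}$, and there are no other contributions. We have $\br z<0<\br{z+(n+1)\be}$, and both claims follow, the second one by \eqref{string}.
\end{proof}

For two $\fp$-modules $M$, $M'$, let $[M,M']_j$ be the space of $\fs$-invariants of weight $-c\be$ in $H_j(\fu,M\T M')$.
Taking $\fs$-invariants is exact, so there are long exact sequences in each argument. Filtering $M$ by the submodules $\fu^kM$, we see as in (H3) that
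$[M,M']_j=0$ if $[S(y),M']_j=0$ for all summands $S(y)$ of $M$. The same applies to the second argument.

\begin{lem}\label{pairing}
If $\br y=-n-c$ with $n\in\bZ_{\ge0}$, then
\[
\dim[M,S(-sy)]_j=\dim H_j(M)_y,\qquad \dim[S(y),M']_j=\dim H_j(M')_{-sy}.
\]
\end{lem}

\begin{proof}
The product $S(y)\T S(y')$ has an invariant only if $\br{y'}=\br y$. The invariant is then unique up to a scalar and has weight $y+y'+n\be$.
This weight equals $-c\be$ exactly when $y'=-sy$. Since $\fu$ acts on $S(y)$ and $S(-sy)$ by zero, the claim follows from Lemma~\ref{HS}(1).
\end{proof}

\subsection{Weights on the boundary}

\begin{prop}\label{boundary}
Assume $(\mathrm V_{h-1})$, where $h\ge1$. Let $x$ be general and let $x'=x+\ga$, where $\ga\in\Ga_+$, $\hgt\ga=h$ and $Q(x')=Q(x)$. Then $H_2(\Delta(x))_{x'}=0$.
\end{prop}

\begin{proof}
Since $(x,\delta)\ne0$, we have $\ga\notin\bZ\delta$, that is, $Q(\ga)>0$. Choose a simple root $\be$ with $(\ga,\be)>0$, and use the notation of \S\ref{rankone}. Then
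\[
\hgt(s\ga)<h\qquad\text{and}\qquad\br x<\br{x'}.
\]
If $\ga\in\bZ\be$, then $\Lambda^2\fa\T\Delta(x)$ has no vectors of weight $x'$, and we are done. So let $\ga\notin\bZ\be$.
Then $\br x$ is not an integer. Otherwise $s$ would permute the set $\ov B(x)\setminus B(x)=\{x,x'\}$, but it can neither fix both points, as $(\ga,\be)\ne0$,
nor interchange them, as $\ga\notin\bZ\be$. There remain three cases. In the first two we choose $0<c<1$ with $\br x+c\in\bZ$, so that
$\Delta(x)$ is a $\fp$-module by Lemma~\ref{parabolic}.

\emph{Case 1: $\br x<0<\br{x'}$.} The claim follows from Lemma~\ref{HS}(2) and \eqref{basic}, because $B(x')=B(x)$.

\emph{Case 2: $\br x<\br{x'}<0$.} The weight $z=-sx'$ is general and $\br z=\br{x'}$, so $\Delta(z)$ is a $\fp$-module too.
Let $K$ be the kernel of $\Delta(z)\to S(z)$, and consider the exact sequence
\[
[\Delta(x),\Delta(z)]_2\to[\Delta(x),S(z)]_2\to[\Delta(x),K]_1 .
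\]
By Lemma~\ref{pairing}, the middle term has the dimension of $H_2(\Delta(x))_{x'}$.
The summands of $K$ have the form $S(-sy)$ with $y\in B(x)$, so the right term vanishes by Lemma~\ref{pairing} and \eqref{basic}.
If $S(y)$ is a summand of $\Delta(x)$, then $-sy\in\ov B(z)$, and by Lemma~\ref{parabolic}
\[
\hgt(-sy-z)=\hgt(s\ga)-\hgt(s(y-x))<h .
\]
Hence $H_2(\Delta(z))_{-sy}=0$ by $(\mathrm V_{h-1})$. By Lemma~\ref{pairing}, the left term vanishes as well.

\emph{Case 3: $0<\br x<\br{x'}$.} Consider the exact sequence
\[
H_2(\Delta(x)\T\Delta(-x'))_0\to H_2(\Delta(x))_{x'}\to H_1(\Delta(x)\T\fa\Delta(-x'))_0 .
\]
The right term vanishes by (H3) and \eqref{basic}. For the left term, by (H3) it suffices to show that $H_2(\Delta(-x'))_{-y}=0$ for each weight $y$ of $\Delta(x)$.
If $y\neq x$, this follows from $(\mathrm V_{h-1})$. If $y=x$, it is Case 2 for the pair $(-x',-x)$, which has the same difference $\ga$.
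\end{proof}

\subsection{Crossing the walls}

\begin{prop}\label{walls}
Let $h\ge1$. Then $(\mathrm V_{h-1})$ implies $(\mathrm V_h)$.
\end{prop}

\begin{proof}
For $x\in E$ put
\[
\Sigma(x)=\{\ga\in\Ga_+:\ \hgt\ga\le h,\ 2(x,\ga)+Q(\ga)<0\}.
\]
Call $x$ \emph{good} if $H_2(\Delta(x))_{x+\ga}=0$ for all $\ga\in\Sigma(x)$. Up to a shift of the grading, the part of $\Delta(x)$ of height at most $h$ above $x$
is determined by $\Sigma(x)$. By (H1), being good therefore depends only on $\Sigma(x)$.
In view of Proposition~\ref{boundary}, it remains to prove that every general $x$ is good.

Multiply $x$ by a number slightly less than $1$. Since $(x,\delta)\ne0$, this preserves $\Sigma(x)$ and makes all the numbers
$2(x,\ga)+Q(\ga)$ with $\ga\in\Ga_+$, $0<\hgt\ga\le h$, nonzero. After a further small perturbation we may assume that $x$ is irrational.
Then $ux$ is general for all $u>0$. Since $Q\ge0$ on $\Ga$, the set $\Sigma(ux)$ grows with $u$. It changes only finitely many times,
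each time by one element. We show that $ux$ is good for all $u>0$.

For small $u$ we have $\Sigma(ux)\subset\bZ\delta$. In particular $\Sigma(ux)$ contains no simple root, so $\Delta(ux)$ is one-dimensional, and $ux$ is good by (H4).

Now suppose that $y=u_0x$ is good, and that $\Sigma(ux)=\Sigma(y)\cup\{\ga\}$ for $u$ slightly larger than $u_0$. Then $y'=y+\ga$ is the second point
of $\ov B(y)\setminus B(y)$. Let $\Delta^+$ be the quotient of the free module on a generator of weight $y$ by the submodule generated by all weight spaces outside $\ov B(y)$.
In heights at most $h$ it agrees with $\Delta(ux)$, up to a shift. So we have to show that $H_2(\Delta^+)$ has no weights in the set
\[
Y=\{z\in\ov B(y):\ \hgt(z-y)\le h\}.
\]
The space $H_2(\Delta(y))$ has no weights in $Y$: this follows from the goodness of $y$, from $(\mathrm V_{h-1})$ and from Proposition~\ref{boundary}.
By (H2), neither has $H_1(\Delta^+)$.

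The kernel $N$ of $\Delta^+\to\Delta(y)$ is generated by the weight space $Z=\Delta^+_{y'}$, and its other weights lie in $B(y)=B(y')$.
Regarding $Z$ as a multiplicity space, we get exact sequences
\[
0\to N\to\Delta^+\to\Delta(y)\to0,\qquad 0\to K\to\Delta(y')\T Z\to N\to0,
\]
where all weights of $K$ lie in $B(y)$. By the first sequence, $H_1(N)$ has no weights in $Y$. By the second, $H_1(N)$ maps onto $H_0(K)$, since
$H_0(\Delta(y'))$ has the single weight $y'$. So $H_0(K)$ has no weights in $Y$, and by (H1) the module $K$ vanishes in heights at most $h$ above $y$.
For $z\in Y$ we conclude that
\[
H_2(N)_z=H_2(\Delta(y'))_z\T Z=0
\]
by $(\mathrm V_{h-1})$, because $y'$ is general and $\hgt(z-y')<h$. The first sequence now gives $H_2(\Delta^+)_z=0$.
\end{proof}

The induction is complete, and we have proved Theorem B.

\begin{thm}\label{vanishing}
If $x$ is general, then $H_2(\Delta(x))$ has no weights in $\ov B(x)$.
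\end{thm}

\section{Peter-Weyl theorem for current groups}\label{PW}

\subsection{Homology of Weyl modules}
We regard a $\fg[t]$-module as an $E$-graded $\fa$-module by giving weight $\mu+d\delta$ to vectors of $\fh$-weight $\mu$ and degree $d$.
By the PBW theorem $P_\la=\U(\fa)\T_{\U(\fn_-)}V_\la$. So, over $\fa$, the module $P_\la$ is generated by $w_\la$ with the defining relations
\begin{equation}\label{relations}
f_i^{\langle\la,\al_i^\vee\rangle+1}w_\la=0\qquad(1\le i\le r).
\end{equation}
These relations have the $\fh$-weights $s_i(\la+\al_i)$, which are longer than $\la$.

\begin{prop}\label{Weyl}
The space $H_2(\bW_\la)$ has no $\fh$-weights of length $\le|\la|$. The space $H_2(W_\la)$ has no $\fh$-weights of length $<|\la|$.
\end{prop}

\begin{proof}
The subspaces $t\fn_+[t]w_\la$ and $t\fb_+[t]w_\la$ of $P_\la$ are stable under $\fb_+$, and $\fg[t]=\fa\oplus\fb_+$.
So each of them generates the same submodule over $\fa$ as over $\fg[t]$.
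Together with \eqref{relations}, this presents $\bW_\la$ over $\fa$ by relations whose $\fh$-weights are longer than $\la$.
For $W_\la$ one adds the relations $t\fh[t]w_\la=0$.

Fix $h$ and let $x=(1+\eta)\la+\varepsilon\Lambda_0$ with $0<|\varepsilon|\ll\eta\ll1$. For $\ga=\bar\ga+d\delta\in\Ga_+$, where $\bar\ga\in\fh^*_\bR$, we have
\[
Q(x+\ga)-Q(x)=\bigl(|\la+\bar\ga|^2-|\la|^2\bigr)+2\eta(\la,\bar\ga)+2\varepsilon d .
\]
Let $0<\hgt\ga\le h$. If $|\la+\bar\ga|\ne|\la|$, this number has the sign of the first summand. If $|\la+\bar\ga|=|\la|$ and $\bar\ga\neq0$,
it is negative, since $2(\la,\bar\ga)=-|\bar\ga|^2$. If $\bar\ga=0$, it has the sign of $\varepsilon$.
Perturb $x$ to an irrational weight without changing these finitely many signs.

Suppose that $\varepsilon<0$. Then, for $0<\hgt\ga\le h$, we have $x+\ga\in B(x)$ exactly when $|\la+\bar\ga|\le|\la|$. The weights of $\bW_\la$ satisfy this
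inequality, and the weights of its defining relations do not. Hence $\bW_\la$ and $\Delta(x)$ are quotients of $\U(\fa)$ by left ideals which coincide in heights at most $h$.
If $\varepsilon>0$, the elements $\ga$ with $\bar\ga=0$ are excluded as well, and the same argument applies to $W_\la$.
As $h$ is arbitrary, both claims follow from (H1) and Theorem~\ref{vanishing}.
\end{proof}

For $\mu\in P_+$ and a $\fg[t]$-module $M$, let $\tau_j^\mu(M)$ be the $\fh$-weight zero part of $H_j(\bW_\mu\T M)$.
These functors commute with direct sums and have long exact sequences. The space $\tau^\mu_j(M)$ is graded by degree, and its degree $k$ part depends only on $M/M_{>k}$.

\begin{lem}\label{tau}
Let $\la,\mu,\nu\in P_+$.
\begin{enumerate}
\item $\tau_0^\mu(P_\nu)=0$ if $|\mu|<|\nu|$, and $\tau_0^{\nu^*}(V_\nu)\ne0$.
\item $\tau_1^\mu(P_\nu)=0$.
\item $\tau_2^\mu(W_\la)=0$.
\end{enumerate}
\end{lem}

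\begin{proof}
The module $\bW_\mu\T P_\nu\simeq\U(\fg[t])\T_{\U(\fg)}(\bW_\mu\T V_\nu)$ is a direct sum of shifted modules $P_\kappa$, and $\kappa=0$ does not occur if $|\mu|<|\nu|$.
The only $\fh$-weight of $H_0(P_\kappa)$ is $\kappa$. By (H2) and \eqref{relations}, zero is not an $\fh$-weight of $H_1(P_\kappa)$.
This proves (2) and the first half of (1). The second half holds because $\bW_{\nu^*}\T V_\nu$ maps onto the trivial module.
Claim (3) follows from (H3) and Proposition~\ref{Weyl}, applied to $\bW_\mu$ if $|\la|\le|\mu|$, and to $W_\la$ if $|\mu|<|\la|$.
\end{proof}

\subsection{The filtration}
Let $F_\la=\sum_{\mu\ge\la}Rp_\mu R$ be the subbimodule generated by $\bigoplus_{\mu\ge\la}\End V_\mu$, and let $F_{>\la}=\sum_{\mu>\la}F_\mu$.
We also refine the dominance order to a total one. List the dominant weights as $\la_1,\la_2,\dots$ with $|\la_1|\le|\la_2|\le\cdots$, and put
\[
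J_n=\sum_{m\ge n}Rp_{\la_m}R .
\]
Then $J_1=R$. Each graded component of $Rp_\nu=P_\nu$ is finite-dimensional, so in any given degree $J_np_\nu$ vanishes for large $n$.
It follows that $\bigcap_nJ_n=0$.

\begin{lem}\label{surjection}
Let $\Phi\subset P_+$ contain all $\mu>\la$ and no $\mu\le\la$. Let $J=\sum_{\mu\in\Phi}Rp_\mu R$, let $\ov R=R/J$, and put $p=p_\la$. Then
$\ov Rp\simeq\bW_\la$, $p\ov R\simeq\bW^o_\la$ and $p\ov Rp\simeq\A_\la$, and multiplication gives a surjection of bimodules $T_\la\to\ov Rp\ov R$.
\end{lem}

\begin{proof}
The submodule $Jp\subset Rp=P_\la$ is generated by the $V_\mu$-isotypic components with $\mu\in\Phi$. It maps to zero in $\bW_\la$, whose weights are $\le\la$.
It contains $t\fn_+[t]w_\la$, since a weight $\la+\al$ with $\al>0$ occurs only in modules $V_\mu$ with $\mu>\la$. Hence $\ov Rp\simeq\bW_\la$, and in the same way
$p\ov R\simeq\bW_\la^o$.

In $\ov R$ every vector of left weight $\la$ is a highest weight vector, so the left weight $\la$ subspace is $p\ov R$. Similarly, the right weight $\la$ subspace is $\ov Rp$.
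For $a\in\U(t\fh[t])$ this gives $ap=pap=pa$ in $\ov R$. So $p\ov Rp\simeq\A_\la$, and multiplication by this algebra is the usual action of $\A_\la$ on $\bW_\la$ and on $\bW_\la^o$.
The last claim follows.
\end{proof}

For $\la=\la_n$ the lemma applies to both $J=F_{>\la}$ and $J=J_{n+1}$. We obtain surjections
\begin{equation}\label{surj}
T_\la\to F_\la/F_{>\la}\to J_n/J_{n+1}.
\end{equation}
We cut them into layers. For $d\ge0$, let $T_\la^d$ be the image of $\bW_\la\T(\bW_\la^o)_{\ge d}$ in $T_\la$, and let
\[
I^{n,d}=J_{n+1}+R\,(p_\la R)_{\ge d}.
\]
These are decreasing filtrations of $T_\la$ and $J_n$ by left submodules. In each degree they reach $0$ and $J_{n+1}$ after finitely many steps.
Since $W_\la=\bW_\la\T_{\A_\la}\bC$, we have surjections of left modules
\begin{equation}\label{layers}
W_\la\T(\bW^o_\la)_d\to T_\la^d/T_\la^{d+1}\to I^{n,d}/I^{n,d+1}.
\end{equation}
Denote the composition by $\varphi_{n,d}$. In $\ov R=R/J_{n+1}$, the left weight $\la$ subspace of $\ov R(p_\la\ov R)_{\ge d}$ is $(p_\la\ov R)_{\ge d}=(\bW_\la^o)_{\ge d}$.
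Therefore $\varphi_{n,d}$ is bijective on the left weight $\la$ subspaces.

\subsection{The Peter-Weyl theorem}

\begin{prop}\label{injective}
All the maps $\varphi_{n,d}$ are isomorphisms.
\end{prop}

\begin{proof}
We use induction on $(n,d)$ in the lexicographic order. Put $\la=\la_n$ and $N=I^{n,d}/I^{n,d+1}$, and let $K$ be the kernel of $\varphi_{n,d}$.
Take any $\mu\in P_+$ with $|\mu|<|\la|$.

By the induction hypothesis, $R/I^{n,d}$ has a filtration, finite in each degree, whose subquotients are direct sums of shifted local Weyl modules.
So Lemma~\ref{tau}(3) gives
\[
\tau_2^\mu(R/I^{n,d})=0 .
\]
The left module $I^{n,d+1}$ is a quotient of a direct sum of shifted modules $P_\nu$ with $|\nu|\ge|\la|$. So $\tau_0^\mu(I^{n,d+1})=0$ by Lemma~\ref{tau}(1).
We also have $\tau_1^\mu(R)=0$ by Lemma~\ref{tau}(2), and therefore
\[
\tau_1^\mu(R/I^{n,d+1})=0 .
\]
The sequence $0\to N\to R/I^{n,d+1}\to R/I^{n,d}\to0$ now shows that $\tau_1^\mu(N)=0$. Since $W_\la$ is a quotient of $P_\la$, we have $\tau_0^\mu(W_\la)=0$.
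The sequence $0\to K\to W_\la\T(\bW_\la^o)_d\to N\to0$ then gives $\tau_0^\mu(K)=0$.

Suppose that $K\ne0$. Its component of lowest degree provides a surjection from $K$ onto a shift of some $V_\nu$. Here $\nu<\la$, since $K$ has no vectors of weight $\la$.
For $\mu=\nu^*$ we have $|\mu|<|\la|$, and yet $\tau_0^\mu(K)\ne0$ by Lemma~\ref{tau}(1). This contradiction shows that $K=0$.
\end{proof}

It follows that the second map in \eqref{layers} is bijective for every $d$. So the composition \eqref{surj} is bijective, and hence so are both of its factors.
This proves Theorem A, for the dominance order as well as for its refinement.

\begin{thm}\label{main}
For $\la=\la_n$, multiplication in $R$ induces isomorphisms of graded $\fg[t]$-$\fg[t]$ bimodules
\[
\bW_\la\T_{\A_\la}\bW_\la^o\simeq F_\la/F_{>\la}\simeq J_n/J_{n+1}.
\]
In particular, the associated graded bimodule of the restricted dual of $\bC[G(\cO)]$ is $\bigoplus_{\la\in P_+}\bW_\la\T_{\A_\la}\bW_\la^o$.
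\end{thm}

\subsection{Applications}
The two theorems on which the proof in \cite{FKM} relies are now short consequences.
We write $\ch_q$ for the graded character and $[\,\cdot:\cdot\,]_q$ for the graded multiplicity.

\begin{cor}
The module $\bW_\la$ is free over $\A_\la$. The module $P_\nu$ has a filtration by shifted global Weyl modules with $[P_\nu:\bW_\la]_q=[W_\la:V_\nu]_q$.
\end{cor}

\begin{proof}
The first map in \eqref{layers} is bijective and commutes with the right action of $\fg$. The right weight $\la$ subspaces of $T_\la$ and $\bW^o_\la$ are $\bW_\la$ and $\A_\la$, respectively.
Hence $\ch_q\bW_\la=\ch_qW_\la\cdot\sum_dq^d\dim(\A_\la)_d$, and $\bW_\la$ is free by the graded Nakayama lemma. So $\bW_\la^o$ is free too.
Its graded direct summand $\bW_\la^op_\nu$ is then free of graded rank $[W^o_\la:V^o_\nu]_q=[W_\la:V_\nu]_q$.
By Theorem~\ref{main}, the submodules $J_np_\nu$ filter $P_\nu=Rp_\nu$ with subquotients $\bW_\la\T_{\A_\la}\bW^o_\la p_\nu$.
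\end{proof}

\begin{rem}
The argument neither uses nor determines the characters of $W_\la$ and $\A_\la$. For these, see \cite{CFK,CI}.
\end{rem}

\end{document}
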